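# A short proof of the continuity of SLE in $\kappa$ for $\kappa<4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driving the Loewner equation by the multiples $\sqrt\kappa B$ of one Brownian motion couples all the SLE$_\kappa$ processes. Friz, Tran and Yuan proved that, almost surely, the traces exist for all $\kappa\in[0,8/3)$ and depend continuously on $\kappa$. We give a short, self-contained proof of this theorem, which also extends the range to $[0,4)$ and yields joint Hölder continuity down to $\kappa=0$. We differentiate the reverse flow in $\sqrt\kappa$ and control the derivative by a single supermartingale.

**Contents.** 1. Introduction. 2. Pathwise estimates for the reverse flow. 3. Joint continuity of the trace. 4. Proof of Proposition 3.2.

## 1 Introduction

Schramm-Loewner evolutions are random planar curves, indexed by $\kappa\ge0$, that arise as scaling limits of critical lattice models. To construct SLE$_\kappa$, one solves the Loewner equation with driving function $\sqrt\kappa B$, where $B$ is a Brownian motion. For each fixed $\kappa$, the resulting hulls are almost surely generated by a continuous curve, called the trace [RS05, LSW04].

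The exceptional null set may depend on $\kappa$. It is therefore not clear that one sample of $B$ produces traces for a whole interval of parameters, or that these traces vary continuously. Johansson Viklund, Rohde and Wong [JVRW14] proved both statements for $\kappa<8(2-\sqrt3)$. Friz, Tran and Yuan [FTY21, Theorem 1.1] reached $\kappa<8/3$. We prove the following theorem, which contains theirs. A quantitative version is given in Theorem 3.1.

**Theorem 1.1.** *For almost every sample of a standard Brownian motion $B$, the Loewner chain driven by $(\sqrt\kappa B_t)_{t\in[0,1]}$ has a trace $\gamma^\kappa$ for every $\kappa\in[0,4)$. With the half-plane capacity parametrisation, the map $\kappa\mapsto\gamma^\kappa$ is continuous on $[0,4)$ in the supremum norm on $[0,1]$.*

Beliaev, Lyons and Margarint [BLM21] gave another approach to continuity along sequences $\kappa_j\to\kappa\in(0,8/3)$, but it takes the uniform derivative bound [FTY21, Corollary 4.2] as an input. Beliaev, Shekhar and Margarint [BSM20] proved that the welding homeomorphism is continuous in $\kappa\in[0,4]$, and suggested that continuity of the trace for $\kappa<4$ should follow. We know of no earlier proof for the trace in the range $[8/3,4)$.

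The proof in [FTY21] has three main parts:

- moment bounds for the increments in $t$, taken from [JVL11, FT17];
- moment bounds for the increments in $\kappa$, which need a random time change and tail estimates for the time-changed flow from [Law09, JVL11];
- a new Garsia-Rodemich-Rumsey inequality with mixed exponents, which combines the two.

Near $\kappa=0$ it relies on [JVRW14]. None of these results is used here. Besides basic ODE theory, Itô calculus and the Hölder continuity of Brownian motion, we need only Bieberbach's inequality and the usual deterministic criterion for the existence of a trace.

Our proof rests on one estimate for the recentred inverse Loewner maps $\hat f^\kappa_t$. For $2<p<1+4/\kappa_+$,
$$
\mathbb E\sup_{0\le\kappa\le\kappa_+}|(\hat f^\kappa_t)'(iy)|^p\le C\log^2(3/y).\tag{1.1}
$$
The supremum is inside the expectation, so the classical argument for one value of $\kappa$ now handles all values at once.

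There are two steps to (1.1). First, a linear ODE bounds the derivative of $\log|(\hat f_t^\kappa)'(iy)|$ in $\sqrt\kappa$ in terms of an explicit increasing functional $A_t$ of the reverse flow (Lemma 2.1). Second, Itô's formula shows that $\mathbb E[A_t|(\hat f^\kappa_t)'(iy)|^p]$ is bounded (Lemma 4.1). The fundamental theorem of calculus then gives (1.1). The point is to estimate the dependence on $\kappa$ together with the weight $|\hat f_t'|^p$, rather than separately.

Several elements are borrowed. The passage from derivative bounds on a time grid to the trace, including Lemma 2.2, follows [RS05, JVL11]. A moment of order greater than $2$ is used in this way in [FS17]. The variation of constants argument and the first bound of Lemma 2.1 are the infinitesimal form of [JVRW14, Lemma 2.3]. The processes $M^{(r)}$ in Section 4 are variants of the martingales of [RS05, Law09], and related supermartingales appear in [MSY21]. We prove these facts in the form we need.

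The condition on $p$ in (1.1) can be met exactly when $\kappa_+<4$, and we make no claim for $\kappa\ge4$. The separate result on continuity in probability, [FTY21, Theorem 1.2], is not treated here.

We write $a\lesssim b$ if $a\le Cb$ for a deterministic constant $C$ that depends at most on $\kappa_+$ and the chosen exponents.

## 2 Pathwise estimates for the reverse flow

This section is deterministic. Let $B:[0,1]\to\mathbb R$ be continuous with $B_0=0$, let $\kappa\in[0,4]$, and put $\sigma=\sqrt\kappa$. The Loewner equation
$$
\partial_tg_t(z)=\frac{2}{g_t(z)-\sigma B_t},\qquad g_0(z)=z\in\mathbb H,
$$
defines conformal maps $g_t:H_t\to\mathbb H$, where $H_t$ is the set of points whose solution survives beyond time $t$. Set $\hat f^\kappa_t(z)=g_t^{-1}(z+\sigma B_t)$. We drop the index $\kappa$ when it is fixed.

Fix $t\in[0,1]$ and $z\in\mathbb H$, and let $y=\operatorname{Im}z$. For $u\in[0,t]$ define
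$$
W_u=B_t-B_{t-u},\qquad Z_u=Z_u(z)=g_{t-u}(\hat f_t(z))-\sigma B_{t-u}.
$$
Then $\hat f_t=\hat f_{t-u}\circ Z_u$, and in particular $Z_t=\hat f_t$. The Loewner equation becomes
$$
Z_u=z+\sigma W_u-\int_0^u\frac{2}{Z_\tau}\,d\tau.\tag{2.1}
$$
Write $Z_u=X_u+iY_u$ and $Z'_u=\partial_zZ_u$. Taking imaginary parts in (2.1), and differentiating (2.1) in $z$, we get
$$
Y_u=y\exp\int_0^u\frac{2\,d\tau}{|Z_\tau|^2},\qquad Z'_u=\exp\int_0^u\frac{2\,d\tau}{Z_\tau^2}.\tag{2.2}
$$
In particular $\partial_u(Y_u^2)\le4$, and
$$
y\le Y_u\le\sqrt{y^2+4u},\qquad \left|\frac{Z'_u}{Z'_\tau}\right|\le\frac{Y_u}{Y_\tau}\quad\text{for }\tau\le u.\tag{2.3}
$$

### 2.1 Varying $\kappa$

Define
$$
A_u=1+\int_0^u\frac{2\,d\tau}{|Z_\tau|Y_\tau},\qquad W^*=\max_{u\le t}|W_u|.
$$

**Lemma 2.1.** *Let $z=iy$ with $0<y\le1$. Then $Z_t$ and $Z'_t$ are continuously differentiable in $\sigma$, and*
$$
|\partial_\sigma Z_t|\le\frac{3W^*}{y},\qquad
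\big|\partial_\sigma\log|Z'_t|\big|\le2\log\Big(\frac3y\Big)\min\Big\{\frac{W^*}{y},\frac{2A_t}{\sigma}\Big\}.
$$

*Proof.* The function $h=Z-\sigma W$ solves the ODE $\dot h=-2/(h+\sigma W_u)$. Its right-hand side is continuous in $u$ and smooth in $(h,\sigma)\in\mathbb H\times\mathbb R$. Hence $D_u=\partial_\sigma Z_u$ exists, is continuous in $(u,\sigma)$, and satisfies
$$
D_u=W_u+\int_0^u\frac{2D_\tau}{Z_\tau^2}\,d\tau.\tag{2.4}
$$
If a $C^1$ function $G$ solves $\dot G=2G/Z^2+\varphi$, then $G_u=Z'_uG_0+\int_0^u(Z'_u/Z'_\tau)\varphi_\tau\,d\tau$. By (2.3),
$$
\frac{|G_u|}{Y_u}\le\frac{|G_0|}{y}+\int_0^u\frac{|\varphi_\tau|}{Y_\tau}\,d\tau.\tag{2.5}
$$
We apply this to two combinations in which the rough term $W$ cancels.

First take $G=D-W$. Then $G_0=0$ and $\varphi=2W/Z^2$, so $|\varphi|/Y\le W^*\dot Y/Y^2$. Thus $|G_u|\le W^*(Y_u/y-1)$, and
$$
|D_u|\le W^*Y_u/y.\tag{2.6}
$$
Since $Y_t\le3$, this proves the first bound.

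Next take $G=Z-\sigma D$. By (2.1) and (2.4), $G_0=iy$ and
$$
\dot G=-\frac2Z-\frac{2\sigma D}{Z^2}=\frac{2G}{Z^2}-\frac4Z.
$$
Now (2.5) reads $|G_u|\le(2A_u-1)Y_u$, and therefore
$$
\sigma|D_u|\le|Z_u|+|G_u|\le2A_t|Z_u|.\tag{2.7}
$$

Finally, (2.2) gives
$$
\big|\partial_\sigma\log|Z'_t|\big|\le\int_0^t\frac{4|D_u|}{|Z_u|^3}\,du\le2\log\Big(\frac{Y_t}{y}\Big)\max_{u\le t}\frac{|D_u|}{|Z_u|}.
$$
Inserting (2.6) and (2.7) proves the second bound. $\square$

The second choice of $G$ equals $-\sigma^2\partial_\sigma(Z/\sigma)$. It comes from the normalisation used in [Law09], in which $\kappa$ enters only through the drift.

### 2.2 Varying $t$

**Lemma 2.2.** *Let $y>0$ and $0\le s\le t\le1$ with $t-s\le y^2$. Put $\Lambda=3+2|B_t-B_s|/y$. Then, for $v\in[y,2y]$ and with absolute constants,*
$$
|\hat f_t'(iv)|\lesssim\Lambda^6|\hat f_s'(iy)|,\qquad|\hat f_t(iy)-\hat f_s(iy)|\lesssim\Lambda^7y\,|\hat f_s'(iy)|.
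$$

*Proof.* Bieberbach's inequality says that $|F''(0)|\le4|F'(0)|$ for every univalent function $F$ on the unit disc [Pom92, Chapter 1]. Apply it to $F(\zeta)=\hat f_s\big(\operatorname{Re}w+i\frac{1+\zeta}{1-\zeta}\operatorname{Im}w\big)$. This gives $|\hat f_s''(w)/\hat f_s'(w)|\le3/\operatorname{Im}w$ for all $w\in\mathbb H$.

Consider the convex set $Q=\{w:\operatorname{Im}w\ge y,\ |w-iy|\le\Lambda y\}$. For $w\in Q$, integrate the last bound along the polygonal path with vertices $iy$, $iy+i\Lambda y$, $w+i\Lambda y$, $w$. Each vertical side contributes at most $3\log(1+\Lambda)$, and the middle side at most $3$. Hence
$$
|\hat f_s'(w)|\le e^3(1+\Lambda)^6|\hat f_s'(iy)|\qquad\text{for }w\in Q.\tag{2.8}
$$

Recall that $\hat f_t=\hat f_s\circ Z_{t-s}$. By (2.1) and (2.3),
$$
|Z_{t-s}(iv)-iv|\le2|B_t-B_s|+2y,\qquad\operatorname{Im}Z_{t-s}(iv)\ge y,\qquad|Z'_{t-s}(iv)|\le\sqrt5.
$$
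So $Z_{t-s}(iv)\in Q$, and the first claim follows from (2.8) and the chain rule. For the second, integrate (2.8) along the segment from $iy$ to $Z_{t-s}(iy)$. $\square$

## 3 Joint continuity of the trace

From now on $B$ is a standard Brownian motion. We use the following deterministic criterion [RS05, Theorem 4.1]. Suppose that the limit
$$
\gamma(t,\kappa)=\lim_{y\searrow0}\hat f^\kappa_t(iy)\tag{3.1}
$$
exists for all $t\in[0,1]$ and is continuous in $t$. Then $\gamma^\kappa=\gamma(\cdot,\kappa)$ is the trace, meaning that $H_t$ is the unbounded component of $\mathbb H\setminus\gamma^\kappa[0,t]$ for every $t\in[0,1]$.

**Theorem 3.1.** *Let $0<\kappa_+<4$ and $0<\theta<\frac{4-\kappa_+}{4+\kappa_+}$. There is a random variable $K$ with $\mathbb EK^2<\infty$ such that the following holds almost surely. For all $s,t\in[0,1]$, $\kappa,\tilde\kappa\in[0,\kappa_+]$ and $y\in(0,1]$, the limit (3.1) exists, and*
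$$
y|(\hat f^\kappa_t)'(iy)|+|\hat f^\kappa_t(iy)-\gamma(t,\kappa)|\le Ky^\theta,\tag{3.2}
$$
$$
|\gamma(t,\kappa)-\gamma(s,\tilde\kappa)|\le K\Big(|t-s|^{\theta/2}+|\sqrt\kappa-\sqrt{\tilde\kappa}|^{\theta/(1+\theta)}\Big).\tag{3.3}
$$

Theorem 1.1 follows from this and the criterion above, by letting $\kappa_+\nearrow4$ along a sequence. Since $|\sqrt\kappa-\sqrt{\tilde\kappa}|\le|\kappa-\tilde\kappa|^{1/2}$, Theorem 3.1 also contains [FTY21, Theorem 3.2 and Corollary 4.2]. We have not tried to optimise the exponents.

The proof uses the following estimate, which is proved in Section 4.

**Proposition 3.2.** *Let $0<\kappa_+<4$ and $2<p<1+4/\kappa_+$. For all $t\in[0,1]$ and $y\in(0,1]$,*
$$
\mathbb E\sup_{0\le\kappa\le\kappa_+}|(\hat f^\kappa_t)'(iy)|^p\lesssim\log^2(3/y).
$$

*Proof of Theorem 3.1.* The assumption on $\theta$ says that $1-\theta>2/(1+4/\kappa_+)$. So we can choose $p\in(2,1+4/\kappa_+)$ and $\varepsilon>0$ such that
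$$
b:=1-\theta-13\varepsilon>2/p.
$$

**Part 1: a bound on a time grid.** Define
$$
S=\sup_{n\ge0}\ \max_{0\le k\le4^n}\ \sup_{0\le\kappa\le\kappa_+}2^{-nb}\,\big|(\hat f^\kappa_{k4^{-n}})'(i2^{-n})\big|,\qquad
N=1+\sup_{0\le s<t\le1}\frac{|B_t-B_s|}{(t-s)^{(1-\varepsilon)/2}}.
$$
The Hölder constant $N$ has moments of all orders. By Proposition 3.2 and $bp>2$,
$$
\mathbb ES^p\lesssim\sum_{n\ge0}4^n\,2^{-nbp}(n+1)^2<\infty.
$$
Since $p>2$, Hölder's inequality gives $N^{13}(1+S)\in L^2$. We will take $K$ to be a constant multiple of this variable. The rest of the proof is pathwise, on the event that $S$ and $N$ are finite. Note that $\Lambda\le3Ny^{-\varepsilon}$ in Lemma 2.2 whenever $y\le1$.

**Part 2: existence of the limit.** Let $t\in[0,1]$, $\kappa\in[0,\kappa_+]$ and $v\in(0,1]$. Choose $n\ge0$ with $2^{-n}\le v\le2^{1-n}$. Lemma 2.2, applied with $y=2^{-n}$ and $s=4^{-n}\lfloor4^nt\rfloor$, gives
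$$
|(\hat f^\kappa_t)'(iv)|\lesssim N^6S\,v^{-6\varepsilon-b}=N^6S\,v^{\theta+7\varepsilon-1}.\tag{3.4}
$$
The right-hand side is integrable at $v=0$. Hence the limit (3.1) exists, and
$$
|\hat f^\kappa_t(iy)-\gamma(t,\kappa)|\lesssim N^6S\,y^\theta\qquad\text{for all }y\in(0,1].\tag{3.5}
$$
This proves (3.2).

**Part 3: Hölder continuity.** For $s<t$, take $y=\sqrt{t-s}$. Lemma 2.2 and (3.4) give
$$
|\hat f^\kappa_t(iy)-\hat f^\kappa_s(iy)|\lesssim N^{13}S\,y^\theta.
$$
For $\kappa\ne\tilde\kappa$, define $y\in(0,1]$ by $2y^{1+\theta}=|\sqrt\kappa-\sqrt{\tilde\kappa}|$. Since $W^*\le N$, the first bound of Lemma 2.1 gives
$$
|\hat f^\kappa_s(iy)-\hat f^{\tilde\kappa}_s(iy)|\le\frac{3N}{y}\,|\sqrt\kappa-\sqrt{\tilde\kappa}|=6Ny^\theta.
$$
In both estimates, (3.5) lets us replace $\hat f(iy)$ by $\gamma$ with an error $\lesssim N^6Sy^\theta$. Adding the two resulting bounds proves (3.3). $\square$

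## 4 Proof of Proposition 3.2

Fix $t\in[0,1]$ and $z=iy$ with $0<y\le1$, and use the notation of Section 2. The process $(W_u)_{u\le t}$ is a standard Brownian motion. For each $\sigma$, the solution $Z$ of (2.1) is adapted to its filtration, and $Z'_t=(\hat f^\kappa_t)'(iy)$.

### 4.1 A supermartingale

**Lemma 4.1.** *Let $p>2$ and $\kappa\ge0$, and suppose that $\mu:=2-\frac\kappa2(p-1)>0$. Then*
$$
\mathbb E\big[A_t|Z'_t|^p\big]\le1+1/\mu.
$$

*Proof.* By (2.2), and by Itô's formula applied to (2.1),
$$
d\log|Z'|=2\,\frac{X^2-Y^2}{|Z|^4}\,du,\qquad d\log Y=2\,\frac{X^2+Y^2}{|Z|^4}\,du,
$$
$$
d\log|Z|=-\Big(2+\frac\kappa2\Big)\frac{X^2-Y^2}{|Z|^4}\,du+\frac{\sigma X}{|Z|^2}\,dW.
$$
For $r\in\mathbb R$, the process $M^{(r)}=|Z'|^p(|Z|/Y)^r$ therefore starts at $1$ and satisfies
$$
\frac{dM^{(r)}}{M^{(r)}}=\frac{\big(2p-4r+\frac\kappa2r(r-1)\big)X^2-\big(2p-\frac\kappa2r\big)Y^2}{|Z|^4}\,du+\frac{r\sigma X}{|Z|^2}\,dW.
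$$
We use two consecutive values of $r$. The numerator of the $du$ term equals
$$
\begin{aligned}
-(p-2)\mu X^2-(2p-2+\mu)Y^2&\le0&&\text{for }r=p-1,\\
-p\mu X^2-p\big(2-\tfrac\kappa2\big)Y^2&\le-2\mu|Z|^2&&\text{for }r=p,
\end{aligned}
$$
where we used $p>2$ and $2-\frac\kappa2\ge\mu$. So $M^{(p-1)}$ has nonpositive drift, and the drift of $M^{(p)}$ is at most $-2\mu M^{(p)}/|Z|^2$. On the other hand, the definition of $A$ gives
$$
M^{(p-1)}\,dA=\frac{2M^{(p)}}{|Z|^2}\,du.
$$
It follows that
$$
L=A\,M^{(p-1)}+\mu^{-1}M^{(p)}
$$
is a nonnegative local supermartingale. By localisation and Fatou's lemma, $\mathbb EL_t\le L_0=1+1/\mu$. Since $|Z_t|\ge Y_t$, we have $A_t|Z'_t|^p\le L_t$. $\square$

### 4.2 Integration over the parameter

Let $\Phi(\sigma)=|Z'_t|^p$ and $\ell=\log(3/y)\ge1$. For $\sigma=0$ the flow stays on the imaginary axis, so $\Phi(0)\le1$ by (2.2). By Lemma 2.1, $\Phi$ is continuously differentiable and
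$$
|\Phi'(\sigma)|\le2p\,\ell\,\Phi(\sigma)\min\Big\{\frac{W^*}{y},\frac{2A_t}{\sigma}\Big\}.
$$
We take expectations, using each term of the minimum in turn. For the first, (2.3) gives $\Phi\le(3/y)^p$, and Doob's inequality gives $\mathbb EW^*\le2$. For the second, Lemma 4.1 applies to every $\kappa\le\kappa_+$, with $\mu\ge2-\frac{\kappa_+}2(p-1)>0$. Thus
$$
\mathbb E|\Phi'(\sigma)|\lesssim\ell\,\min\{y^{-p-1},\sigma^{-1}\}\qquad\text{for }0<\sigma\le\sqrt{\kappa_+}.
$$
By the fundamental theorem of calculus and Tonelli's theorem,
$$
\mathbb E\sup_{0\le\sigma\le\sqrt{\kappa_+}}\Phi(\sigma)\le1+\int_0^{\sqrt{\kappa_+}}\mathbb E|\Phi'(\sigma)|\,d\sigma\lesssim1+\ell\Big(1+\int_{y^{p+1}}^2\frac{d\sigma}{\sigma}\Big)\lesssim\ell^2.
$$
This proves Proposition 3.2, and with it Theorems 3.1 and 1.1. $\square$
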